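\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\KK}{\operatorname{K}}
\newcommand{\Ktop}{\KK_0^{\mathrm{top}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title{Integral Index Theory over Foliation Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

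\begin{document}
\maketitle

\begin{abstract}
We prove an index theorem in the algebraic K-theory of the smooth convolution
algebra of a foliation groupoid $G$. Let $D$ be an invariant fiberwise elliptic
operator on a proper $G$-manifold. We show that its index in
$\KK_0(C^\infty_c(G)\otimes\cR)$ is the image, under a universal homomorphism, of
the class of its symbol in the geometric K-theory of $G$. No Chern character,
completion or homotopy quotient is taken. It follows that the formula of
Gorokhovsky and Lott, which pairs the index with a transverse current, holds for
every additive functional on this K-group. The proof follows the embedding method
of Atiyah and Singer, with exact algebraic identities in place of norm
approximations.
\end{abstract}

\section{Introduction}

Groupoids give a common setting for the index theory of families, of covering
spaces and of foliations; see Connes \cite[Chapters II, III]{Co94}. In this
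setting a Lie groupoid $G$, with space of units $M$, acts properly on a manifold
$P$ that submerses to $M$, and $D$ is an invariant family of elliptic operators on
the fibers. A parametrix for $D$ gives an idempotent \cite{CM}, and so a class
\begin{equation}\label{class}
\Ind D\in \KK_0(C^\infty_c(G)\otimes\cR).
\end{equation}
Here $\cR$ is the algebra of rapidly decreasing matrices, the tensor product means
$C^\infty_c(G;\cR)$, and $\KK_0$ is the algebraic K-group of this ring.

The known index theorems compute images of the class (\ref{class}). Connes and
Skandalis \cite{CS} computed its image in the K-theory of the $C^*$-algebra of a
foliation; see also \cite{AAS}. Connes \cite[Section III.7.$\gamma$]{Co94}
computed its pairing with the cyclic cocycles that come from the classifying space
of an \'etale groupoid. Further pairings were computed by Benameur and Heitsch
\cite{BH}, by Pflaum, Posthuma and Tang \cite{PPT} for Lie groupoids, and by
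Carrillo Rouse, Wang and Wang \cite{CWW} for discrete groups.

Gorokhovsky and Lott \cite{GL} treated foliation groupoids, which are the Lie
groupoids with discrete isotropy groups. Suppose that the action is free and
cocompact, and that $D$ is the Dirac operator twisted by a bundle $V$. They gave a
local proof that for a closed holonomy-invariant transverse current $\rho$,
\begin{equation}\label{GL}
\langle \ch(\Ind D),\rho\rangle=\int_{P/G}\widehat A(TF)\,\ch(V)\,\nu^*\omega_\rho .
\end{equation}
In this formula $F$ is the foliation of $P/G$ that comes from the fibers, and
$\nu:P/G\to BG$ is the classifying map. The class $\omega_\rho\in\HH^*(BG;o)$ is
determined by $\rho$, and $o$ is the orientation character of the normal bundle
$\tau$ to the orbits of $G$.

There is a well-known obstacle to computing the class (\ref{class}) itself. The
K-theory of smooth convolution algebras has neither homotopy invariance nor Bott
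periodicity in general. For $G=\R$, Connes showed that the index in
$\KK_0(C^\infty_c(G))$ remembers the lower order terms of the operator
\cite[Section II.9.$\alpha$]{Co94}, and the same is sometimes asserted for
foliations \cite[Section 8]{Ko}. The closest earlier result is due to Carrillo
Rouse \cite{CR}. He replaces $C^\infty_c$ by $C^k_c$, divides $\KK_0$ by homotopy,
takes a limit over $k$ and inverts the Bott map. In the resulting group he proves
the longitudinal index theorem and constructs an assembly map. Homotopy invariance
can also be forced by replacing $\cR$ with a suitable Schatten ideal \cite{CT}.

We show that for a foliation groupoid none of these modifications is needed. To
state the result, let $\Ktop(G)$ be the geometric K-group of Baum and Connes
\cite{BC}, \cite[Section II.10.$\alpha$]{Co94}. It is generated by pairs $[P,x]$,
where $P$ is a proper $G$-manifold and $x$ is a symbol class on its fibers. The
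relations are additivity in $x$, and $[P,x]=[P',h_!x]$ for every $G$-map
$h:P\to P'$. If the action is free then $x$ also gives a class $\nu_*x$ in the
twisted K-homology group $\KK_{0,\tau}(BG)$, and a canonical map
$\KK_{0,\tau}(BG)\to\Ktop(G)$ sends $\nu_*x$ to $[P,x]$. These groups are purely
topological. As in \cite{GL}, we take $G$ to be Hausdorff; the appendix discusses
the general case.

\begin{theorem}\label{main}
Let $G$ be a foliation groupoid. There is a unique homomorphism
$\mu^\infty:\Ktop(G)\to\KK_0(C^\infty_c(G)\otimes\cR)$ such that
\begin{equation}
\Ind D=\mu^\infty[P,\sigma(D)]
\end{equation}
for every proper $G$-manifold $P$ and every invariant fiberwise elliptic
pseudodifferential operator $D$ on $P$. If the action on $P$ is free then
\begin{equation}
\Ind D=\mu^\infty\big(\nu_*[\sigma(D)]\big).
\end{equation}
\end{theorem}

When $P/G$ is noncompact, it is understood that $D$ has order zero and is a bundle
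isomorphism at infinity. Theorem \ref{main} says that the assembly map lifts to
the smooth algebra. Thus every topological relation between operators, on possibly
different manifolds, is an exact relation between their index classes. For
instance, if $[P,\sigma(D)]=0$ then, after stabilization, a smoothing perturbation
of $D$ has an inverse of finite propagation (Corollary \ref{cor}).

The scalar form of the theorem is as follows. Let $q$ be the rank of $\tau$. Let
$\cI(D)$ be the Atiyah-Singer index class of the symbol, which for a twisted Dirac
operator is $\widehat A(TF)\ch(V)$.

\begin{theorem}\label{scalar}
Let $\varphi:\KK_0(C^\infty_c(G)\otimes\cR)\to\C$ be any additive map. There is a
unique $\omega_\varphi\in\prod_{k\equiv q\ (2)}\HH^k(BG;o\otimes\C)$ such that
\begin{equation}\label{scalareq}
\varphi(\Ind D)=\int_{P/G}\cI(D)\,\nu^*\omega_\varphi
\end{equation}
for all elliptic operators $D$ on all free proper $G$-manifolds $P$. If
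$\varphi=\langle\ch(\cdot),\rho\rangle$ then $\omega_\varphi=\omega_\rho$.
\end{theorem}

Formula (\ref{GL}) is the special case in the last sentence. In general, $\varphi$
need not come from a cyclic cocycle or satisfy any continuity condition. We also
obtain the Connes-Skandalis formula at the level of the smooth algebra (Theorem
\ref{CSthm}). Theorem \ref{main} contains torsion information that no
complex-valued pairing can see (Example 2).

The overall method is that of Atiyah and Singer \cite{AS1}. They use norm
approximation at two places, and it is not available for the class (\ref{class}).
The first place is in deforming the symbol. We break a small deformation into
pieces that are supported in charts, as in the fragmentation lemma for
diffeomorphisms. Within a chart a Neumann series does not spread supports, so each
piece has an exact inverse.

The second and main place is the product formula. The product of an operator on a
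base and an operator on a fiber is not pseudodifferential, and in \cite{AS1} it is
approximated in norm by pseudodifferential operators. We instead lift $D$ to
operators that commute exactly with the fiber operator. Row and column operations
then turn the product into a true pseudodifferential operator, without changing
its index. The same lifting handles operators of nonzero order.

We note the limits of the result. As with the usual assembly map, $\mu^\infty$ is
built from indices, and the content of Theorem \ref{main} is that it is well
defined on a topological group. We do not determine its kernel or cokernel. Unlike
the proof in \cite{GL}, the present proof is not local.

Section \ref{sec:index} defines the index. Section \ref{sec:def} treats
deformations of the symbol, and Section \ref{sec:prod} proves the product formula.
In Section \ref{sec:thm} we prove Theorems \ref{main} and \ref{scalar} and give
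examples.

\section{The Index Class}\label{sec:index}

In this section we describe the operators to be used, define their index and list
its formal properties. We allow operators between sections over two different
$G$-manifolds, since these occur in the product formula.

\subsection{Proper $G$-manifolds}

Let $G$ be a foliation groupoid with units $M$, range map $r$ and source map $s$.
Its orbits form a foliation $\cF$ of $M$, with normal bundle $\tau$. Fix a smooth
left Haar system $dg$ on the fibers $G^m=r^{-1}(m)$, and put $\cB=C^\infty_c(G)$.
Until the appendix, all manifolds are Hausdorff and second countable.

A $G$-manifold is a manifold $P$ with a submersion $\pi:P\to M$ and a right action
$(p,g)\mapsto pg$, defined when $\pi(p)=r(g)$. We always assume that the action is
proper. Write $Z_m=\pi^{-1}(m)$ and $TZ=\ker d\pi$. The quotient $X=P/G$ is an
orbifold. It has a foliation $F$ whose tangent and normal bundles pull back to
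$TZ$ and $\pi^*\tau$. Bundles, metrics and open subsets of $P$ are $G$-invariant,
except when they are used as local coordinates. An invariant closed set is
\emph{$G$-compact} if its quotient is compact.

Let $T$ be a transversal to $\cF$. The restriction $G_T$ is \'etale, so
$\pi^{-1}(T)\rtimes G_T$ is a proper \'etale groupoid. By
\cite[Proposition 5.30]{MM}, each $p\in\pi^{-1}(T)$ has arbitrarily small
neighborhoods $U\subset\pi^{-1}(T)$ with the following property. The finite
stabilizer $H$ of $p$ acts on $U$ through bisections of $G_T$ defined on $\pi(U)$,
and each arrow between points of $U$ comes from exactly one element of $H$. We
call $U$ a \emph{chart} if, in addition, it is identified over $T$ with an open
subset of $T\times\R^d$, and the bundles in question are trivialized on it. These
identifications need not be $H$-equivariant. The sets $UG$ form an open cover of
$P$.

Let $A=\{A_t\}_{t\in T}$ be a family of operators on the fibers of a chart, whose
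kernel has compact support in $U\times_TU$. Define an invariant family on $P$ by
\begin{equation}\label{average}
A^G_m=\frac1{|H|}\sum_{g\in G^m,\ s(g)\in T} g\,A_{s(g)}\,g^{-1}.
\end{equation}
The set $Z_m\cap UG$ is a disjoint union of translates of fibers of $U$, and each
translate occurs $|H|$ times in the sum. Hence $A\mapsto A^G$ is an algebra
homomorphism on $H$-invariant families.

\subsection{Operators}\label{ops}

Let $E\to P$ and $E'\to P'$ be Hermitian $G$-bundles. Operators act on fiberwise
half-densities, which we omit from the notation. Let $\cJ(E,E')$ be the space of
invariant smooth kernels on $P'\times_MP$ with $G$-compact support. Let
$\cM(E,E')$ be the space of invariant families of continuous operators
$C^\infty_c(Z_m;E)\to C^\infty_c(Z'_m;E')$ whose compositions with such kernels, on
either side, are again such kernels. Then $\cM$ is an additive category, with
direct sum given by disjoint union, and $\cJ$ is an ideal in it. We write $\equiv$
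for congruence modulo $\cJ$, and $\cJ(E)$ for $\cJ(E,E)$.

For $P=P'$, let $\Psi^s_c(E,E')$ consist of the invariant smooth families of
classical pseudodifferential operators of order $s$ whose kernels have $G$-compact
support. Let $\Psi(E,E')$ consist of the sums $u+A$, where $u$ is a bundle map and
$A\in\Psi^0_c$. These spaces lie in $\cM$, and $\Psi_c^{-\infty}=\cJ$. We use the
standard symbol calculus for them, including asymptotic sums and parametrices
\cite{Co82}, \cite[Section 1.3]{PPT}. Suppose that $A\in\Psi_c^s$, and that $\phi$
is an invariant function with $G$-compact support in $UG$. Cutting off the kernel
near the diagonal gives
\begin{equation}\label{localize}
\phi A\equiv A_0^G
\end{equation}
for an $H$-invariant compactly supported family $A_0$ on $U$, whose principal
symbol is that of $\phi A$.

We call $D=u+A\in\Psi(E^+,E^-)$ \emph{elliptic} if $u$ is invertible outside a
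$G$-compact set and $\sigma(D)=u+\sigma(A)$ is invertible on the cosphere bundle
$S^*Z$. If $P$ is $G$-compact then we also allow $D\in\Psi^s_c$, for any real $s$,
with invertible principal symbol. An elliptic operator is invertible modulo $\cJ$.

\subsection{The index}

Let $\cJ$ also denote the ring of finite matrices with entries in the spaces
$\cJ(E,E')$, indexed by a set of objects in which each isomorphism class occurs
infinitely often. Thus $\KK_0(\cJ)$ is the direct limit of the groups
$\KK_0(\cJ(E))$ under the addition of direct summands. The next lemma is the
construction of Connes and Moscovici \cite{CM}. We will use that the two corner
inclusions of a ring into its $2\times2$ matrices agree on $\KK_0$.

\begin{lemma}\label{iota}
There is a canonical homomorphism $\iota_*:\KK_0(\cJ)\to\KK_0(\cB\otimes\cR)$.
\end{lemma}

\begin{proof}
For a $G$-compact set $C\subset P$, let $\cJ_C\subset\cJ(E)$ be the subring of
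kernels supported in $C\times_MC$. Choose finitely many open sets $V_i\subset P$,
each identified over $M$ with an open subset of the product of $M$ and a torus,
and trivialize $E$ unitarily on them. Choose real $c_i\in C^\infty_c(V_i)$ with
\begin{equation}\label{cutoff}
\sum_i\int_{G^{\pi(p)}}c_i(pg)^2\,dg=1\qquad(p\in C).
\end{equation}
For $K\in\cJ_C$ and $g\in G$, let $\iota(K)(g)$ be the smoothing operator on the
disjoint union of the tori with kernel
\begin{equation}\label{iotaeq}
c_i(p)\,K(pg,p')\,c_j(p'),\qquad p\in Z_{r(g)}\cap V_i,\quad p'\in Z_{s(g)}\cap V_j .
\end{equation}
Fourier series make this an element of $\cR$. It is smooth in $g$, and has compact
support in $g$ by properness. The product $\iota(K_1)\iota(K_2)$ is an integral
over $g'\in G^{r(g)}$ and $p''\in Z_{s(g')}$. After substituting $p''=zg'$, the
$g'$-integral is (\ref{cutoff}) at the point $z$, and what remains is
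$\iota(K_1K_2)$. So $\iota:\cJ_C\to\cB\otimes\cR$ is a homomorphism.

Given two sets of choices, use (\ref{iotaeq}) with $i$ and $j$ taken from either
set. This gives a homomorphism $M_2(\cJ_C)\to M_2(\cB\otimes\cR)$ which restricts
on the corners to the two versions of $\iota$. Hence they agree on $\KK_0$. The
maps are therefore compatible with enlarging $C$ and adding summands, and they
pass to the limit.
\end{proof}

Let $D\in\cM(E^+,E^-)$ have an inverse $Q$ modulo $\cJ$. With $S_+=1-QD$ and
$S_-=1-DQ$, put
\begin{equation}
e=\begin{pmatrix}S_+^2&S_+(1+S_+)Q\\ S_-D&1-S_-^2\end{pmatrix},\qquad
e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
These are idempotents with $e\equiv e_0$. Define $\Ind D=[e]-[e_0]\in\KK_0(\cJ)$.
Its image under $\iota_*$ is the class (\ref{class}), and we use the same symbol
for both. All identities in Sections \ref{sec:def}, \ref{sec:prod} and
\ref{push} will be proved in $\KK_0(\cJ)$.

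By excision, $\Ind D$ is the class of the triple $(E^+,E^-,D\bmod\cJ)$ in the
relative K-group of $(\cM,\cJ)$; see \cite[Chapters VII, IX]{Ba}. So it has the
following properties.
\begin{itemize}
\item[(I1)] It only depends on $D$ modulo $\cJ$.
\item[(I2)] It is additive under compositions and direct sums.
\item[(I3)] It vanishes if $D$ is invertible in $\cM$.
\end{itemize}
In particular, if the diagonal blocks of a triangular matrix are invertible modulo
$\cJ$, then its index is the sum of their indices. There is one more property.
\begin{itemize}
\item[(I4)] Let $D=u+A$ be elliptic. Let $P'\subset P$ be open and let
$C\subset P'$ be $G$-compact. If $A$ is supported in $C\times_MC$ and $u$ is
invertible off $C$, then $\Ind D=\Ind(D|_{P'})$.
\end{itemize}
To see this, enlarge $C$ slightly and take a parametrix of the same form. Then
both indices come from one class in $\KK_0(\cJ_C)$, through the two corners of a
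copy of $M_2(\cJ_C)$ in $\cJ$.

\section{Deformations of the Symbol}\label{sec:def}

In this section we show that for operators of order zero the index descends to the
K-group of symbols. We first invert an operator within a chart, and then reduce to
that case.

\begin{lemma}\label{local}
Let $A$ be an $H$-invariant compactly supported family of order zero on a chart
$U$, with $\|\sigma(A)\|<1$. There is an $H$-invariant compactly supported
smoothing family $K$ such that $1+A+K$ has an inverse $1+A'$, where $A'$ is again
an $H$-invariant compactly supported family of order zero.
\end{lemma}

\begin{proof}
Fix $t\in T$. The distance from $A_t$ to the compact operators on $L^2$ is
$\sup\|\sigma(A_t)\|$ \cite[Section 5]{AS1}. So there is a smoothing operator
$K_t$, with compact support in the fiber of $U$, such that $\|A_t+K_t\|<1$. In the
coordinates of the chart, $t\mapsto A_t$ is smooth for the operator norm on
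$L^2(\R^d)$. Hence the same $K_t$ works for nearby $t$. We patch these operators
by a partition of unity on $T$ and average over $H$. Since the unit ball is
convex, this gives $K$ with $\|A_t+K_t\|<1$ for all $t$.

Put $D=1+A+K$. It is invertible on $L^2$, and $t\mapsto D_t^{-1}$ is smooth in
norm. Choose a parametrix $Q$ with $Q-1$ compactly supported. With $S_\pm$ as
above,
\[
D^{-1}=Q+S_+Q+S_+D^{-1}S_- .
\]
The kernel of the last term is obtained by pairing $S_+(z,\cdot)$ with
$D_t^{-1}S_-(\cdot,z')$. It is compactly supported and smooth in $(t,z,z')$. So
$D^{-1}-1$ has the required form, and it is $H$-invariant because $D$ is.
\end{proof}

\begin{proposition}\label{small}
If $A\in\Psi^0_c(E,E)$ and $\|\sigma(A)\|<\frac12$ then $\Ind(1+A)=0$.
\end{proposition}

\begin{proof}
Choose invariant functions $\phi_1,\dots,\phi_N\ge0$, each with $G$-compact
support in the saturation of a chart, with $\sum\phi_i\le1$ and
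$(\sum\phi_i)A=A$. Put $D_i=1+(\phi_1+\dots+\phi_i)A$. Each $D_i$ is elliptic, and
has a parametrix $Q_i$ with $\|\sigma(Q_i)\|<2$. By (\ref{localize}),
\[
D_iQ_{i-1}\equiv 1+\phi_iAQ_{i-1}\equiv 1+A_i^G,
\]
where $A_i$ satisfies the hypotheses of Lemma \ref{local}. Since (\ref{average})
is multiplicative, $D_iQ_{i-1}$ is congruent to an invertible element of $\cM$.
Thus $\Ind D_i=\Ind D_{i-1}$. Finally, $D_0=1$ and $D_N=1+A$.
\end{proof}

\noindent{\bf Remark : } For $G=\R$ there are no charts, and the support of a
Neumann series grows without bound. This is why Connes' example does not
contradict Proposition \ref{small}.
\medskip

Let $\KK_G(T^*Z)$ be the K-group, with compact supports, of the orbifold $T^*F$.
By a theorem of Pardon \cite[Theorem 1.1 and its corollaries]{Pa}, a relatively
compact open subset of an orbifold carries a vector bundle on whose fibers the
isotropy groups act faithfully. It is therefore the quotient of a manifold by a
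unitary group. So $\KK_G(T^*Z)$ is a direct limit of equivariant K-groups for
compact groups. The Thom isomorphism holds for it, as does the description by
symbols in \cite[Section 2]{AS1}.

That description is as follows. The generators are the elliptic symbols
$(E^+,E^-,u,\sigma)$ on relatively $G$-compact open subsets of $P$. The support of
such a symbol is the $G$-compact set outside of which $\sigma$ equals $u$ and $u$
is invertible. The relations are isomorphism, direct sum, vanishing of bundle
isomorphisms, restriction to a neighborhood of the support, and smooth homotopy
with support in a fixed $G$-compact set.

\begin{proposition}\label{indP}
There is a unique homomorphism $\Ind_P:\KK_G(T^*Z)\to\KK_0(\cJ)$ such that
$\Ind_P[\sigma(D)]=\Ind D$ for every elliptic operator $D$ of order zero on an
open subset of $P$. It is compatible with open inclusions.
\end{proposition}

\begin{proof}
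By (I1)--(I4), we only need to check homotopies. Let $D_t=u_t+A_t$ be elliptic
operators whose symbols form a homotopy, and let $Q_t$ be parametrices. After
shrinking the open set, the symbols are uniformly continuous in $t$. If $t'$ is
close to $t$ then the symbol of $D_{t'}Q_t$ is uniformly close to $1$. Outside a
$G$-compact set this operator is the bundle map $v=u_{t'}u_t^{-1}$. Using a cutoff
function $f$, replace $v$ by a globally defined automorphism
$\widetilde v=1+f(v-1)$ that is close to $1$ and equals $v$ at infinity. Then
Proposition \ref{small} applies to $\widetilde v^{-1}D_{t'}Q_t$, and so
$\Ind D_{t'}=\Ind D_t$. The same argument applies to two operators with equal
symbols.
\end{proof}

\section{The Product Formula}\label{sec:prod}

In this section we compare operators on $P$ with operators on a sphere bundle over
$P$. We show that the index is unchanged by the Thom homomorphism. We then extend
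Proposition \ref{indP} to operators of arbitrary order.

\subsection{Operators along the spheres}\label{vert}

In this subsection we fix an operator of index one on the sphere, and identify a
class of operators that it preserves.

Let $\Sigma\to P$ be a $G$-equivariant bundle with fiber $S^n$, $n\ge1$, whose
structure group is a closed subgroup of $O(n)$. Let $B$ be an invariant elliptic
operator of order zero on $S^n$, from sections of a bundle $L^+$ to sections of a
bundle $L^-$, with principal symbol $b$. Assume that $B$ is surjective, and that
its kernel is spanned by an invariant unit vector $\kappa$. There is then an
invariant pseudodifferential operator $B'$ with
\begin{equation}\label{BB}
BB'=1,\qquad B'B=1-\kappa\kappa^*,\qquad B\kappa=0,\qquad\kappa^*B'=0 .
\end{equation}

For a bundle $E$ on $P$, write $EL^\pm$ for the bundle $E\otimes L^\pm$ on
$\Sigma$. Acting along the spheres, $B$, $B'$, $\kappa$ and $\kappa^*$ define
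morphisms of $\cM$, because they preserve smoothness of kernels and the spheres
are compact. By (\ref{BB}),
\begin{equation}\label{split}
(\kappa,B'):E\oplus EL^-\longrightarrow EL^+
\end{equation}
is an isomorphism in $\cM$, with inverse $(\kappa^*,B)$.

Locally we write a fiberwise covector on $\Sigma$ as $(\xi,\eta)$, where $\eta$ is
the component along the sphere. The set $\{\eta=0\}$ is globally defined. The
operator $B$ is not pseudodifferential on $\Sigma$, since $b$ is singular on this
set. Let $\cN$ consist of the operators in $\bigcup_s\Psi^s_c$, on $\Sigma$, whose
microsupport is disjoint from $\{\eta=0\}$. It is an ideal in the
pseudodifferential calculus. The next lemma is standard; compare
\cite[Theorem 18.1.35]{Ho}.

\begin{lemma}\label{partial}
Let $N$ be a properly supported classical pseudodifferential operator on
$\R^d\times S^n$ whose microsupport misses $\{\eta=0\}$. If $C$ is a classical
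pseudodifferential operator on $S^n$, then $CN$ and $NC$ are classical
pseudodifferential operators, and their complete symbols are given by the usual
composition formula. The same holds with the two factors exchanged, and with
smooth parameters. In particular, composition with $B$ or $B'$ preserves $\cN$.
\end{lemma}

\begin{proof}
Any two points of $S^n$ lie in a common coordinate patch, so we can work on a
compact set in Euclidean coordinates. Choose a Fourier multiplier $\theta$ of
order zero that equals $1$ near the microsupport of $N$ and vanishes conically
near $\{\eta=0\}$. Then $N$, $\theta N$ and $N\theta$ differ by smoothing
operators, and composition with $C$ preserves smoothing operators. If $c(y,\eta)$
is the left symbol of $C$ then $C\theta$ has left symbol
$c(y,\eta)\theta(\xi,\eta)$. This is a classical symbol, since $|\eta|$ is
comparable to $|\xi|+|\eta|$ on the support of $\theta$. For $\theta C$, use the
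right symbol. The claim now follows from the ordinary composition theorem.
\end{proof}

\subsection{Lifting an operator}

In this subsection we lift an operator from $P$ to $\Sigma$ so that it commutes
with $B$ exactly.

\begin{lemma}\label{lift}
Let $D=u+A$ act from $E^+$ to $E^-$, where $A\in\Psi^s_c$ and $u$ is a bundle map,
with $u=0$ if $s\ne0$. There are operators $A_\pm:E^+L^\pm\to E^-L^\pm$ in
$u+\Psi^s_c$ such that
\begin{equation}\label{commute}
BA_+=A_-B,\qquad A_+\kappa=\kappa D .
\end{equation}
Their principal symbols are $\alpha\otimes1_{L^\pm}$, for one and the same
$\alpha$, and $\alpha=\sigma(D)$ on $\{\eta=0\}$.
\end{lemma}

\begin{proof}
The assertions are additive in $D$. For a bundle map $u$, take $A_\pm=u\otimes1$.
For $K\in\cJ$, take $A_+=\kappa K\kappa^*$ and $A_-=0$. By (\ref{localize}), it
remains to treat $A_0^G$, where $A_0$ is supported in a chart $U$.

Trivialize $\Sigma$ over $U$. Choose a pseudodifferential operator $\psi$ of order
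zero on $\R^d\times S^n$, acting on $E^+L^+$, with scalar principal symbol
$\psi_0$. We require $\psi$ to be microlocally $0$ near $\{\eta=0\}$ and
microlocally $1$ near $\{\xi=0\}$. We also take its kernel to be supported very
near the diagonal. Put
\begin{equation}
a_+=(A_0\otimes1)(1-\psi B'B),\qquad a_-=(A_0\otimes1)(1-B\psi B').
\end{equation}
By Lemma \ref{partial} and (\ref{BB}), the second factor in each product is
pseudodifferential, has principal symbol $1-\psi_0$, and is microlocally zero near
$\{\xi=0\}$. Now apply Lemma \ref{partial} with the factors exchanged. It shows
that $a_\pm$ are compactly supported pseudodifferential families on $U\times S^n$,
with principal symbol $(1-\psi_0)\sigma(A_0)\otimes1$.

Since $B$ commutes with $A_0\otimes1$, we have
\[
Ba_+=(A_0\otimes1)(B-B\psi B'B)=a_-B .
\]
Since $B\kappa=0$, we have $a_+\kappa=\kappa A_0$. Define $A_\pm=a_\pm^G$ by
formula (\ref{average}). This preserves the two identities, because $B$ and
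$\kappa$ are invariant. It also preserves the stated form of the symbols.
\end{proof}

For any operators satisfying (\ref{commute}), the isomorphism (\ref{split}) puts
$A_+$ in the triangular form
\begin{equation}\label{triangle}
\begin{pmatrix}D&*\\0&A_-\end{pmatrix}.
\end{equation}

\subsection{The Thom homomorphism}

In this subsection we prove the product formula. Let $W$ be a real $G$-vector
bundle over $P$, with zero section $i$. Its total space is a $G$-manifold, and
$i_!$ denotes the Thom isomorphism on symbol classes \cite[Section 3]{AS1}.

\begin{proposition}\label{thom}
$\Ind_W\circ\, i_!=\Ind_P$.
\end{proposition}

\begin{proof}
We may assume that $W$ has rank $n\ge1$. It is an open subset of the sphere bundle
$\Sigma$ of $W\oplus\R$. Let $[b]\in\KK_{O(n)}(T^*S^n)$ be the pushforward of $1$
by the inclusion of a pole. We use two facts from \cite[Section 4]{AS1}. The
equivariant index of $[b]$ is the trivial representation, and the extension of
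$i_!x$ to $\Sigma$ is the product $x\cdot[b]$.

Choose an invariant operator $B$ with symbol class $[b]$. Its kernel is isomorphic
to the sum of its cokernel and the trivial representation. After adding an
invariant smoothing operator of finite rank, $B$ is therefore as in Subsection
\ref{vert}. Let $D=u+A$ be elliptic of order zero. We will construct an elliptic
operator $\Theta$ on $\Sigma$ with index $\Ind D$ and symbol class
$[\sigma(D)]\cdot[b]$. By Proposition \ref{indP}, this suffices.

Take $A_\pm$ from Lemma \ref{lift}, and consider the morphism
\begin{equation}
\Theta'=\begin{pmatrix}A_+&-B'\\ B&0\end{pmatrix}:
E^+L^+\oplus E^-L^-\longrightarrow E^-L^+\oplus E^+L^-
\end{equation}
of $\cM$. Using (\ref{split}) and (\ref{triangle}), it becomes
\[
\begin{pmatrix}D&*&0\\0&A_-&-1\\0&1&0\end{pmatrix}.
\]
The lower right $2\times2$ block is invertible. Hence $\Ind\Theta'=\Ind D$.

We now make $\Theta'$ pseudodifferential. The symbol $\alpha$ is invertible near
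$\{\eta=0\}$ and outside a $G$-compact set. Choose an invariant function $\chi$ on
the cosphere bundle of $\Sigma$, with $0\le\chi\le1$. We take $\chi$ to be
supported where $\alpha$ is invertible, and equal to $1$ near $\{\eta=0\}$ and
outside a $G$-compact set. The microlocal parametrix construction gives
$Q_\pm\in\Psi$, with principal symbols $\chi\alpha^{-1}\otimes1$, such that
$1-Q_\pm A_\pm$ and $1-A_\pm Q_\pm$ lie in $\cN$. From (\ref{commute}) and Lemma
\ref{partial},
\begin{equation}\label{Qcommute}
BQ_+-Q_-B=(1-Q_-A_-)BQ_+-Q_-B(1-A_+Q_+)\in\cN .
\end{equation}
Put
\begin{align}
\Theta&=\begin{pmatrix}1&0\\-BQ_+&1\end{pmatrix}\Theta'
\begin{pmatrix}1&Q_+B'\\0&1\end{pmatrix}\\
&=\begin{pmatrix}A_+&-(1-A_+Q_+)B'\\ B(1-Q_+A_+)&B(2Q_+-Q_+A_+Q_+)B'\end{pmatrix}.
\notag
\end{align}
The two triangular factors are invertible in $\cM$, so $\Ind\Theta=\Ind D$. The
off-diagonal entries of $\Theta$ lie in $\cN$. The lower right entry is
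\[
Q_-+(BQ_+-Q_-B)B'+B(1-Q_+A_+)Q_+B',
\]
which lies in $Q_-+\cN$ by (\ref{Qcommute}). Thus $\Theta\in\Psi$. It equals
$u\oplus u^{-1}$ at infinity, and its principal symbol is
\begin{equation}\label{symbol}
\begin{pmatrix}\alpha&-(1-\chi)b^{-1}\\(1-\chi)b&\chi(2-\chi)\alpha^{-1}\end{pmatrix}.
\end{equation}

It remains to identify this symbol. Put $b_0=(1-\chi)b$ and consider the tensor
product complex
\begin{equation}\label{koszul}
0\longrightarrow E^+L^+\xrightarrow{(\alpha,\,b_0)}E^-L^+\oplus E^+L^-
\xrightarrow{(-b_0,\,\alpha)}E^-L^-\longrightarrow0 .
\end{equation}
It is exact wherever $\alpha$ or $b_0$ is invertible. So it is exact on the
cosphere bundle, and at infinity, where $\alpha=u$. The first column of
(\ref{symbol}) is its first differential. The second column is a right inverse of
its second differential, because $(1-\chi)^2+\chi(2-\chi)=1$. Hence $\Theta$ is
elliptic, and its symbol class is the class of (\ref{koszul}).

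Deform $b_0$ linearly to $|\eta|\,b$. Both are nonnegative multiples of $b$, so
exactness is preserved, and at the end the second map is invertible wherever
$\eta\ne0$. Next extend $\sigma(D)$ over the ball bundle of $P$, keeping it equal
to $u$ at infinity, and pull it back to $\Sigma$ by means of a connection. Deform
$\alpha$ linearly to this pullback. The two agree on $\{\eta=0\}$ and at infinity,
so exactness is again preserved. The resulting complex is the one that defines
$[\sigma(D)]\cdot[b]$.
\end{proof}

\subsection{Operators of nonzero order}

One usually reduces to order zero by composing with a power of $1+\Delta$. That
operator is invertible on $L^2$, but its inverse does not have finite propagation.
So the reduction needs an argument.

\begin{proposition}\label{order}
If $P$ is $G$-compact and $D\in\Psi^s_c$ is elliptic then
$\Ind D=\Ind_P[\sigma(D)]$.
\end{proposition}

\begin{proof}
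By (I2) and Proposition \ref{indP}, it is enough to show that $\Ind\Lambda=0$
whenever $\Lambda\in\Psi_c^s(E,E)$ has principal symbol $|\xi|^s$. Take
$\Sigma=P\times S^1$, with trivial structure group, and let $L^+=L^-$ be the
trivial line bundle. Define $B$ on the Fourier basis by $Bz^k=z^{k-1}$ for $k>0$,
$B1=0$, and $Bz^k=z^k$ for $k<0$. It is as in Subsection \ref{vert}.

Let $A_\pm$ be lifts of $\Lambda$. On the cosphere bundle their common symbol
$\alpha$ equals $1$ along $\{\eta=0\}$. Choose a cutoff $\chi$, with
$0\le\chi\le1$, that equals $1$ near this set and is supported where
$\|\alpha-1\|<1$. Choose $N\in\cN$ of order $s$ with symbol
$(1-\chi)(1-\alpha)b^{-1}$, and put
\[
\widetilde A_+=A_++NB,\qquad \widetilde A_-=A_-+BN .
\]
These operators still satisfy (\ref{commute}). They act on the same bundle and
have the same invertible principal symbol $1+\chi(\alpha-1)$. Apply Proposition
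\ref{small} to the product of one with a parametrix of the other. This gives
$\Ind\widetilde A_+=\Ind\widetilde A_-$. On the other hand, (\ref{triangle}) gives
$\Ind\widetilde A_+=\Ind\Lambda+\Ind\widetilde A_-$. Hence $\Ind\Lambda=0$.
\end{proof}

\section{Index Theorem}\label{sec:thm}

In this section we prove Theorems \ref{main} and \ref{scalar}. We then give some
consequences and examples.

\subsection{Pushforward maps}\label{push}

In this subsection we show that the index is unchanged by pushing forward along a
$G$-map.

Let $j:P\to P'$ be an equivariant embedding, with normal bundle $j^*TZ'/TZ$. Over
a relatively $G$-compact open set, the fiberwise exponential map identifies this
bundle with an open subset of $P'$. The map $j_!$ is the Thom isomorphism followed
by extension by zero. Propositions \ref{indP} and \ref{thom} give
\begin{equation}\label{embed}
\Ind_{P'}\circ\,j_!=\Ind_P .
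\end{equation}

\begin{lemma}\label{factor}
Let $h:P\to P'$ be a smooth $G$-map, and let $P_0\subset P$ be open and relatively
$G$-compact. Then $h|_{P_0}$ lifts to an equivariant embedding $j:P_0\to W$, where
$W$ is a $G$-vector bundle over an open subset of $P'$.
\end{lemma}

\begin{proof}
Choose a relatively $G$-compact neighborhood of $h(\overline{P_0})$. By \cite{Pa}
it carries a principal $U(l)$-bundle $\Phi'$ on which $G$ acts freely. Then $G$
also acts freely on $\Phi=h^*\Phi'$. The part of the manifold $\Phi/G$ that lies
over $P_0$ is relatively compact. So it has a $U(l)$-equivariant embedding $f$
into a representation $\R^N$ \cite{Mo}. The map
$(h,f):\Phi|_{P_0}\to\Phi'\times\R^N$ is a map of principal $G$-bundles that
covers an embedding, and hence is an embedding. Divide by $U(l)$, and put
$W=\Phi'\times_{U(l)}\R^N$.
\end{proof}

On classes that come from $P_0$, the pushforward is $h_!=(i_!)^{-1}j_!$, where $i$
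is the zero section of $W$. This is the map that enters the definition of
$\Ktop(G)$. From (\ref{embed}) we obtain the following.

\begin{proposition}\label{functor}
For every smooth $G$-map $h:P\to P'$ we have $\Ind_{P'}\circ\,h_!=\Ind_P$.
\end{proposition}

\subsection{Free actions}\label{free}

In this subsection we relate free $G$-manifolds to the classifying space.

For a space $Y$ with a map to $BG$, let $\KK_{0,\tau}(Y)$ be the compactly
supported K-homology of the ball bundle of $\tau$ relative to its sphere bundle.
If $P$ is free then $X=P/G$ is a manifold and $TX\cong TF\oplus\tau$. Poincar\'e
duality and the Thom isomorphism give
\begin{equation}\label{PD}
\KK_G(T^*Z)=\KK^0_c(T^*F)\cong\KK_{0,\tau}(X).
\end{equation}
Under (\ref{PD}), $h_!$ becomes the map $h_*$ on K-homology; see \cite{BC} and
\cite[Section II.8.$\gamma$]{Co94}. We write $\nu_*x$ for the image of $x$ in
$\KK_{0,\tau}(BG)$.

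\begin{lemma}\label{join}
If $P_1$ and $P_2$ are free $G$-manifolds of constant dimension, then their
fiberwise join over $M$ is $G$-homotopy equivalent to such a $G$-manifold.
\end{lemma}

\begin{proof}
Replace $P_i$ by the total space of a bundle complementary to $TZ_i$. Then $TZ_i$
is equivariantly trivial, and so is the vertical tangent bundle of
$P_0=P_1\times_MP_2$. A closed embedding of $P_0/G$ in Euclidean space lifts the
two projections to closed embeddings $P_0\to P_i'=P_i\times\R^{N_i}$. Their normal
bundles are stably trivial. After increasing the $N_i$, they are trivial of the
same rank $l$. So $P_0\times\R^l$ is an open subset of both $P_1'$ and $P_2'$.

Use these inclusions to glue
\[
P_1'\times(-\infty,0),\qquad P_0\times\R^l\times(-1,2),\qquad P_2'\times(1,\infty).
\]
Let $t$ be the last coordinate. The sets $\{t<1\}$ and $\{t>0\}$ are open subsets
of $P_1'\times\R$ and $P_2'\times\R$. Hence the result and its quotient are
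Hausdorff, and it is a free $G$-manifold. These two open sets deformation retract
to copies of $P_1$ and $P_2$, and their intersection to $P_0$. So their union has
the $G$-homotopy type of the double mapping cylinder of
$P_1\leftarrow P_0\to P_2$, which is the join.
\end{proof}

Starting from $E_1=G$, we obtain free $G$-manifolds $E_1\to E_2\to\cdots$, with
$E_n$ equivalent to the $n$-fold join of $G$. The infinite join is Milnor's model
of $EG$ \cite{Ha}. By (\ref{PD}),
\begin{equation}\label{colimit}
\KK_{0,\tau}(BG)=\varinjlim_n\KK_G(T^*Z_{E_n}),
\end{equation}
where the limit is over pushforward maps. This defines the canonical map
$\KK_{0,\tau}(BG)\to\Ktop(G)$.

Let $P$ be free, and let $x$ come from a relatively $G$-compact open set $P_0$.
Finitely many local sections and a partition of unity give a classifying map
$h:P_0\to E_n$. It is the same thing as a section of the submersion
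$(P_0\times_ME_n)/G\to P_0/G$, so after a homotopy it is smooth. Then $h_!x$
represents $\nu_*x$ in (\ref{colimit}). Hence the canonical map sends $\nu_*x$ to
$[P,x]$.

\subsection{Proof of the index theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mu^\infty[P,x]=\iota_*\Ind_P(x)$. This is well defined by Proposition
\ref{functor}. By Propositions \ref{indP} and \ref{order}, it sends
$[P,\sigma(D)]$ to $\Ind D$ for every elliptic $D$. It is unique because these
classes generate $\Ktop(G)$. The statement about free actions follows from
Subsection \ref{free}.
\end{proof}

To evaluate pairings we use the construction of Connes and Skandalis \cite{CS}.
Let $P$ be free, and let $x$ come from a relatively compact open set
$X_0\subset X$. Choose an embedding $f$ of $X$ in $\R^{2k}\subset S^{2k}$. Let
$\beta\in\KK^0(S^{2k})$ be the Bott class. Let $N$ be a small open disk bundle
over $X_0$ in the orthogonal complement of $df(TF)$. The embedding
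\[
j:N\longrightarrow X\times S^{2k},\qquad j(z,v)=(z,f(z)+v),
\]
makes $N$ a transversal to the foliation $F\times\{\mathrm{point}\}$. Its preimage
$\widetilde N\subset P\times S^{2k}$ is a manifold with a free action of the
foliation groupoid $G\times S^{2k}$, and it has zero-dimensional fibers.

The normal bundle of $j$ is $TF$, and the sum of $TF$ and the complement of
$df(TF)$ is $X_0\times\R^{2k}$. So $j_!$ is the Thom isomorphism
$\KK^0_c(N)\cong\KK^0_c(T^*F|_{X_0}\times\R^{2k})$, followed by extension by zero.
Let $y\in\KK^0_c(N)$ be the class that corresponds to $x\times\beta$. Functions on
$N$ act on $\widetilde N$ as smoothing operators. Hence Lemma \ref{iota} gives a
map
\[
\KK^0_c(N)=\KK_0(C^\infty_c(N))\longrightarrow
\KK_0(C^\infty_c(G\times S^{2k})\otimes\cR).
\]
The image of $y$ is the topological index $\Ind_t(x)$. No parametrix enters its
definition.

\begin{theorem}\label{CSthm}
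If $D$ is an elliptic operator on a free $G$-manifold then
\[
\Ind D\times\beta=\Ind_t[\sigma(D)]\qquad\text{in }
\KK_0(C^\infty_c(G\times S^{2k})\otimes\cR).
\]
\end{theorem}

\begin{proof}
Put $x=[\sigma(D)]$. If $L$ is a vector bundle on $S^{2k}$ then the index
idempotent of $D\otimes1_L$ is $e\otimes1_L$. So the left side is
$\Ind_{P\times S^{2k}}(x\times\beta)$. By (\ref{embed}), applied to the groupoid
$G\times S^{2k}$, this equals $\Ind_{\widetilde N}(y)$. On $\widetilde N$ an
elliptic operator can be taken to be a bundle map. Its idempotents $e$ and $e_0$
are then matrix functions on $N$ whose difference represents $y$.
\end{proof}

For $x\in\KK^0_c(T^*F)$, let
\[
\cI(x)=\pm\Big(\int_{T^*F/X}\ch(x)\Big)\Td(TF\otimes\C)
\]
be its index class, with the sign of \cite[Section 2]{AS3}. It is a compactly
supported cohomology class on $X$, twisted by the orientation character of $TF$.
We write $\cI(D)$ for $\cI([\sigma(D)])$.

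\begin{proof}[Proof of Theorem \ref{scalar}]
The map $x\mapsto\cI(x)\cap[X]$ gives an isomorphism from
$\KK^0_c(T^*F)\otimes\C$ to $\bigoplus_{k\equiv q\ (2)}\HH_k(X;o\otimes\C)$. By the
Riemann-Roch formula for the Thom isomorphism \cite[Section 2]{AS3}, it takes
$h_!$ to $h_*$. Passing to the limit in (\ref{colimit}) gives
\begin{equation}\label{chern}
\KK_{0,\tau}(BG)\otimes\C\cong\bigoplus_{k\equiv q\ (2)}\HH_k(BG;o\otimes\C).
\end{equation}
Under (\ref{chern}), the functional $\varphi\circ\mu^\infty$ is a cohomology class
$\omega_\varphi$. Equation (\ref{scalareq}) now follows from Theorem \ref{main}.
The class $\omega_\varphi$ is unique because the elements $\nu_*[\sigma(D)]$ span
the left side of (\ref{chern}).

Let $\rho$ be a closed holonomy-invariant transverse current, and put
$\rho'=\rho\times[S^{2k}]$. Two facts can be read off from the Chern-Weil formula
that defines the pairing \cite[Section 5.1]{GL}. First, curvature is additive
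under tensor products, so
$\langle\ch(a\times\beta),\rho'\rangle=\langle\ch(a),\rho\rangle$. Second, for an
idempotent function on the transversal $N$, the formula evaluates the usual Chern
character form on the current that $\rho'$ induces on $N$. By the definition of
$\omega_\rho$ \cite[Section 5.2]{GL}, this current is dual to the pullback of
$\omega_\rho$. Theorem \ref{CSthm} and the Riemann-Roch formula for $j$ now give
\[
\langle\ch(\Ind D),\rho\rangle=\int_N\ch(y)\,j^*\nu^*\omega_\rho
=\int_{X\times S^{2k}}\cI(D)\,\ch(\beta)\,\nu^*\omega_\rho
=\int_X\cI(D)\,\nu^*\omega_\rho .
\]
Hence $\omega_\varphi=\omega_\rho$.
\end{proof}

\begin{corollary}\label{cor}
a. Suppose that $P$ is free and that $\int_{P/G}\cI(D)\,\nu^*\omega=0$ for all
$\omega\in\HH^*(BG;o)$. Then $\Ind D$ is a torsion element of
$\KK_0(C^\infty_c(G)\otimes\cR)$.\\
b. Suppose that $[P,\sigma(D)]=0$ in $\Ktop(G)$, and let $Q$ be a parametrix for
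$D$. There are a bundle $E'$ over a proper $G$-manifold and $K,K'\in\cJ$ such that
$(D\oplus1_{E'})+K$ has the two-sided inverse $(Q\oplus1_{E'})+K'$.
\end{corollary}

\begin{proof}
a. By (\ref{chern}), $\nu_*[\sigma(D)]$ is torsion.

b. By Propositions \ref{indP}, \ref{order} and \ref{functor}, $\Ind D$ vanishes in
$\KK_0(\cJ(E))$ for some $E$ that contains $E^+\oplus E^-$. Put $\cM(E)=\cM(E,E)$.
The image $[E^+]-[E^-]$ of the index in $\KK_0(\cM(E))$ is zero. So after adding
identity operators to $D$, we may assume that its domain is a sum of copies of
$E$, and that there is an isomorphism $I$ in $\cM$ from its domain to its range.
The class of $I^{-1}D$ in $\KK_1(\cM(E)/\cJ(E))$ has zero boundary, and therefore
comes from $\KK_1(\cM(E))$. Since elementary matrices lift, after a further
stabilization $I^{-1}D$ is congruent to an invertible operator. The same then
holds for $D$, and the inverse is congruent to any parametrix.
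\end{proof}

\noindent{\bf Remark : } For \'etale $G$, Connes' theorem
\cite[Section III.7.$\gamma$]{Co94} realizes each number in part a as a pairing
with $\Ind D$. So in that case the index is torsion if and only if these numbers
all vanish.
\medskip

\noindent{\bf Example 1 : } Let $G$ be the holonomy groupoid of a compact foliated
manifold and take $P=G$. Passing to $C^*$-algebras in Theorem \ref{CSthm} and
inverting the Bott map gives the Connes-Skandalis theorem \cite{CS}. If instead
$G$ is a discrete group $\Gamma$, then Theorem \ref{main} says that the
Connes-Moscovici index in $\KK_0(\C\Gamma\otimes\cR)$ factors through
$\KK_0(B\Gamma)$. In particular, the index of the Dirac operator is an invariant of
spin bordism over $B\Gamma$.
\medskip

\noindent{\bf Example 2 : } For $n\ge2$, let $\Gamma_n$ be generated by $x$, $y$
and a central element $z$, with $[x,y]=z^n$. Its classifying space is a closed
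oriented $3$-manifold $Y$, and $z$ has order $n$ in
$\HH_1(Y;\Z)\subset\KK_1(Y)$. Put $G=\Gamma_n\times\Z$ and
$P=\R^2\times_{\Z^2}G$, where $\Z^2=\langle z\rangle\times\Z$. Let $D$ be the lift
of a Dirac operator on the torus $P/G$. Then $\nu_*[\sigma(D)]$ has order $n$ in
$\KK_0(Y\times S^1)$, so Theorem \ref{main} gives $n\Ind D=0$. The order of
$\Ind D$ is exactly $n$, since the $C^*$-algebraic assembly map of $G$ is injective
\cite{HK}. Every complex-valued pairing with this index vanishes.
\medskip

\noindent{\bf Example 3 : } The $C^*$-algebra can also lose information. The recent
preprint \cite{OA} gives a torsion-free group $\Gamma$ and a class of infinite
order in $\KK_0(B\Gamma)$ whose image in $\KK_0(C^*_r\Gamma)$ is zero. By
\cite{CM}, its image under $\mu^\infty$ has infinite order. Granting \cite{OA}, the
map to $\KK_0(C^*_r\Gamma)$ is not injective even on index classes.

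\appendix
\section{Appendix}

Holonomy groupoids are often not Hausdorff. In this appendix we remove the
Hausdorff assumption from those results on free actions that do not mention $BG$.

Let $M$ be Hausdorff, with no such assumption on $G$. Following Connes
\cite{Co82}, the space $C^\infty_c$ of a nonHausdorff manifold is the span of the
smooth functions with compact support in Hausdorff open sets, extended by zero. We
only consider $G$-manifolds $P$ that are principal $G$-bundles over a Hausdorff
manifold $X$. A subset of $P$ is $G$-compact if it is the preimage of a compact
subset of $X$.

\begin{theorem}
In this setting, Propositions \ref{indP}, \ref{order} and \ref{functor} and Theorem
\ref{CSthm} remain true.
\end{theorem}

\begin{proof}
Define $\cJ(E,E')$ as the space of $C^\infty_c$ sections over $(P'\times_MP)/G$.
The charts are lifts of foliation charts of $X$, with $H$ trivial. Define
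$\Psi^s_c$ as the span of $\cJ$ and the operators $A^G$. This is the calculus of
\cite{Co82} for the groupoid $G_P=(P\times_MP)/G$, and it has the properties listed
in Subsection \ref{ops}. Apart from those properties, the proofs use computations
within charts, which are Hausdorff, and the following three points.

First, in Lemma \ref{iota} take the $V_i$ to be Hausdorff. The map
$(p,g,p')\mapsto(p,[pg,p'],p')$ identifies $V_i\times_MG\times_MV_j$ with
$V_i\times_XG_P\times_XV_j$. If $K$ has compact support in a Hausdorff open subset
of $G_P$, then (\ref{iotaeq}) has compact support in a Hausdorff open subset of this
space. A partition of unity splits it into terms that lie over Hausdorff open
subsets of $G$. So $\iota(K)\in\cB\otimes\cR$.

Second, by a partition of unity, a kernel on $\Sigma$ is a sum of kernels that lie
over Hausdorff open subsets of $G_P$. The same holds for kernels between $\Sigma$
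and another $G$-manifold. The operators $B$, $B'$, $\kappa$ and $\kappa^*$ act on
each term, so they are morphisms of $\cM$.

Third, in Lemma \ref{factor} we can take $W=P'\times\R^N$ and use an embedding of
$X$ in $\R^N$. Tubular neighborhoods are constructed in the Hausdorff quotients, by
the leafwise exponential map. They lift to the $G$-manifolds because each fiber
$Z_m$ is a covering space of a union of leaves.
\end{proof}

\end{document}
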